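\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Stable string-cigar braneworlds]{Field-theory sources and full linear stability of string-cigar braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The string-cigar braneworld was introduced as a metric without a matter Lagrangian, and only its spin-two fluctuations were studied. We obtain it as an exact solution of Einstein gravity coupled to two scalar fields with positive kinetic terms. We prove that it has no tachyon of any spin or angular momentum, and that the graviton is its only normalizable massless mode. The proof rests on an identity for the full Kaluza--Klein mass operator, whose quadratic form is a sum of two squares and an algebraic curvature term. The identity holds in any codimension and needs no symmetry of the transverse space, so the same conclusions follow for an infinite-dimensional class of thick branes. This class contains a closed-form vortex of the $O(3)$ sigma model with a quadratic potential. Its transverse space is exactly the Hamilton cigar, and it has an analytic, geodesically complete extension. An example shows that the dominant energy condition alone does not give stability.
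\end{abstract}

\maketitle

\section{Introduction}

Randall and Sundrum showed that a warped, noncompact fifth dimension is compatible with four-dimensional gravity \cite{RS}. Smooth versions of their model are well understood. A scalar source can be reconstructed from the warp factor, and the coupled fluctuations of the scalar and the metric can be treated analytically \cite{DFGK,Csaki,Gremm,Giov5}.

In six dimensions the brane is a string-like defect. Gregory found a nonsingular global string \cite{Gregory}, and Gherghetta and Shaposhnikov (GS) localized gravity on a thin local string \cite{GS}. The thin limit conflicts with the dominant energy condition \cite{TZ}. A regular Abelian vortex was constructed numerically in \cite{GMS}, and global defects of higher codimension were studied in \cite{OV,GRS}.

Silva, Santos and Almeida \cite{SSA} used the Hamilton cigar to write a thick string in closed form. Their string-cigar has a regular axis, obeys the dominant energy condition and supports a massless graviton. They left open the derivation of the geometry from a Lagrangian. Later studies of this background concern its spin-two modes and test fields \cite{Veras,Costa,Dantas}. The spin-two equation does not involve the source and never has tachyons, so these studies do not decide whether the brane is stable.

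The other fluctuations are harder, because the matter mixes with several components of the metric. The closest earlier work is that of Randjbar-Daemi and Shaposhnikov \cite{RDS}. They derived the light-cone action for all spins, but not the sign of its spin-zero part. For the Abelian vortex, the zero modes were examined in \cite{GLR} and the scalar modes of lowest angular momentum in \cite{RPU}. The exact strings of \cite{Torrealba} have no regular axis, and only their spin-two modes were treated. We know of no published proof of stability in all sectors for a smooth, gravity-localizing string with a regular axis.

Here we give such a proof. We write a flat brane of codimension $n\geq2$ as $ds^2=u^{-2}(\eta+h)$, with $h$ a metric and $u$ a function on the transverse space, and obtain the following results.
\begin{enumerate}
\item Every such geometry that obeys the null energy condition strictly is a solution of an $n$-field sigma model. For the string-cigar the model is elementary.
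\item The mass operator of all fluctuations of this solution satisfies the identity (\ref{squares}). In six dimensions, with $h$ complete, it excludes tachyons whenever the pointwise inequality (\ref{criterion}) holds.
\item For the \emph{convex branes} of section \ref{sec:optical}, which include the string-cigar, the Planck mass is finite, there are no tachyons, and the graviton is the only normalizable massless mode.
\item One convex brane is an exact vortex of the $O(3)$ model with a quadratic potential. It extends analytically through its horizon to a geodesically complete spacetime.
\item There are smooth strings with a decreasing warp factor and finite Planck mass that obey the dominant energy condition and are tachyonic.
\end{enumerate}

Several ingredients are borrowed. The identification of the extra dimensions with the target of a sigma model goes back to \cite{OP,GZ}, and we use the light-cone gauge as in \cite{RDS}. The choice of squares was suggested by the spinorial arguments of fake supergravity \cite{Fake} and of scalar curvature comparison \cite{Llarull,GoS}, although our derivation uses no spinors. Half-lump branes with a cigar-like region were found numerically in the $O(n+1)$ model without a potential \cite{KKL}, where their stability was left open. The codimension-one analogue of our $O(3)$ solution is one of Gremm's walls \cite{Gremm}.

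Section \ref{sec:optical} describes the transverse geometry. Section \ref{sec:bulk} constructs the sources and the complete solution. Section \ref{sec:loc} treats the fluctuations, and section \ref{sec:end} lists what remains open.

\section{The Hamilton cigar and the optical geometry}
\label{sec:optical}

The Hamilton cigar \cite{Hamilton} is the plane with the metric
\begin{equation}
d\rho^2+\frac{\tanh^2k\rho}{k^2}\,d\theta^2=\frac{dy_1^2+dy_2^2}{1+k^2|y|^2},\qquad k|y|=\sinh k\rho,\quad k>0 .
\label{cigar}
\end{equation}
It is a steady Ricci soliton: $R_{ab}+\nabla_a\nabla_bf_0=0$ with $e^{f_0}=\sech^2k\rho$.

Let $\Sigma$ be a connected manifold without boundary, of dimension $n\geq2$, and put $N=n+2$. We consider the warped metrics
\begin{equation}
g=u(y)^{-2}\hat g,\qquad \hat g=\eta_{\mu\nu}dx^\mu dx^\nu+h_{ab}(y)\,dy^ady^b,\qquad u>0,
\label{metric}
\end{equation}
and call $h$ the optical metric. We assume that $h$ and $u$ are $C^2$, and that they are smooth except possibly at finitely many \emph{exceptional points}. The axis of the string-cigar is such a point.

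From now on, covariant derivatives, curvatures and contractions refer to $\hat g$ unless we say otherwise. Bulk indices are $A,B,C,D$, and $[\nabla_C,\nabla_B]v_A=R_{ADCB}v^D$. We define
\begin{equation}
\beta_a=\partial_a\ln u,\qquad S_{ab}=\frac{\nabla_a\nabla_bu}{u}=\nabla_a\beta_b+\beta_a\beta_b,\qquad G_{ab}=R_{ab}+NS_{ab},
\label{defG}
\end{equation}
and extend these tensors by zero along the brane. We also put
\begin{equation}
d\mu=u^{-N}\sqrt h\,d^ny,\qquad \cD_A=\nabla_A-N\beta_A .
\end{equation}
Integration by parts against $d\mu$ turns $\nabla_a$ into $-\cD_a$.

We call (\ref{metric}) a \emph{convex brane} if three conditions hold.
\begin{itemize}
\item[(a)] The metric $h$ is complete. At each point $R_{abcd}=\sum_\alpha c_\alpha\Omega^\alpha_{ab}\Omega^\alpha_{cd}$, where $c_\alpha\geq0$ and each $\Omega^\alpha$ is the wedge product of two orthonormal covectors.
\item[(b)] The function $u$ tends to infinity at infinity. The tensor $S$ is nonnegative everywhere and positive definite on a dense set.
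\item[(c)] The tensor $G$ is positive definite everywhere.
\end{itemize}
For $n=2$, the curvature condition in (a) says that the Gaussian curvature $K$ of $h$ is nonnegative. For any $n$, flat $\mathbb R^n$ with a smooth $u\to\infty$ of positive definite Hessian gives a convex brane. An example without rotational symmetry is $u=\sum_a(1+k^2y_a^2)^{1/2}$, which smooths the brane intersection of \cite{ADDK}.

Consider an axisymmetric string, $ds^2=\sigma\,\eta_{\mu\nu}dx^\mu dx^\nu+d\rho^2+\gamma\,d\theta^2$. Then $u=\sigma^{-1/2}$ and $h=\sigma^{-1}d\rho^2+\ell^2d\theta^2$, where $\ell=\sqrt{\gamma/\sigma}$. With $H=\sigma'/2\sigma$, the curvature and the eigenvalues of $S$ are
\begin{equation}
K=-\sigma\,\frac{\ell''+H\ell'}{\ell},\qquad S_1=-\sigma H',\qquad S_2=-\sigma H\frac{\ell'}{\ell}.
\end{equation}

The string-cigar \cite{SSA} is given by
\begin{equation}
\sigma=e^{-(k\rho-t)},\qquad \gamma=\frac{t^2}{k^2}\,\sigma,\qquad t=\tanh k\rho .
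\label{sc}
\end{equation}
Here $\ell=t/k$ and $H=-kt^2/2$, so
\begin{equation}
(K,\,S_1,\,S_2)=k^2\sigma(1-t^2)\left(2+\frac t2,\ t,\ \frac t2\right).
\label{scK}
\end{equation}
Since $k\rho-t$ is $\rho^3$ times an even analytic function, $u$ and $h$ are $C^2$ at the axis. The metric $h$ is complete, because it is $u^2\geq1$ times (\ref{cigar}). Moreover $K>0$ everywhere, $S>0$ off the axis, and $u\to\infty$. Therefore \emph{the string-cigar is a convex brane for every $k>0$.}

\section{Bulk geometry}
\label{sec:bulk}

We take $n$ scalar fields $\phi^a$ with the action
\begin{equation}
\frac{1}{2\kappa}\int\Big(R[g]-g^{AB}G_{ab}(\phi)\,\partial_A\phi^a\partial_B\phi^b-2V(\phi)\Big)\sqrt{-g}\,d^{4+n}x,\qquad \kappa=\frac{8\pi}{M_{4+n}^{N}} .
\label{action}
\end{equation}
The field equations will identify the target metric with the tensor $G$ of (\ref{defG}), which explains the notation.

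\subsection{Einstein equations}
\label{sec:einstein}

The Einstein equations are $R_{AB}[g]=(\phi^*G)_{AB}+(2V/N)g_{AB}$. For $g=u^{-2}\hat g$, with $\hat g$ arbitrary, the conformal transformation of the Ricci tensor turns them into
\begin{equation}
\begin{gathered}
R_{AB}+N\frac{\nabla_A\nabla_Bu}{u}-(\phi^*G)_{AB}=\lambda\,\hat g_{AB},\\
\lambda=\frac{2V}{Nu^2}-\frac{\nabla^2u}{u}+(N+1)\frac{|\nabla u|^2}{u^2}.
\end{gathered}
\label{einstein}
\end{equation}
For the metric (\ref{metric}) and $\phi=\phi(y)$, the $\mu\nu$ components give $\lambda=0$. The $ab$ components then say that the pullback of the target metric is the tensor (\ref{defG}). The null energy condition is $G\geq0$.

Suppose that $G>0$. Take $(\Sigma,G)$ as the target and set
\begin{equation}
\phi^a=y^a,\qquad V=\frac N2\Big(u\nabla^2u-(N+1)|\nabla u|^2\Big).
\label{source}
\end{equation}
Then (\ref{einstein}) holds, so the stress tensor is conserved. Its divergence is the scalar field equation contracted with $\partial_B\phi^a$, and $\partial_b\phi^a$ is invertible. Hence the scalar equations hold too, away from the exceptional points.

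Thus \emph{every geometry (\ref{metric}) with $G>0$ solves a sigma model with positive kinetic terms.} Among $n$-field models with $\phi=\phi(y)$ the source is locally unique up to field redefinitions, because (\ref{einstein}) fixes $\phi^*G$ and $V\circ\phi$.

If $V$ is bounded below, we define the bulk cosmological constant by $\kappa\Lambda=\inf V$. The remaining matter has a nonnegative potential and so obeys the dominant energy condition.

\subsection{The source of the string-cigar}

For (\ref{sc}) we use $\varphi=te^{i\theta}$ as the coordinate on the target, which is the open unit disc. In terms of $t$ we have $d\rho=dt/[k(1-t^2)]$ and $\sigma=e^t\sqrt{(1-t)/(1+t)}$. Equations (\ref{scK}) and (\ref{source}) give
\begin{align}
G&=\frac{4+9t}{2(1-t^2)}\,dt^2+\frac{4+5t}{2}\,t^2(1-t^2)\,e^t\sqrt{\frac{1-t}{1+t}}\;d\theta^2,\label{scG}\\
V&=k^2\Big(3t-3t^3-\frac52t^4\Big).\label{scV}
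\end{align}
The string-cigar is the global vortex $\varphi=\tanh(k\rho)\,e^{i\theta}$ of this model. The parameter $k$ enters the Lagrangian only through the scale of the potential.

The cosmological constant is $\kappa\Lambda=V(1)=-5k^2/2$, and the energy density is
\begin{equation}
\frac{k^2}{\kappa}\Big(7\sech^2k\rho+\frac{13}{2}\sech^2k\rho\,\tanh k\rho-\frac52\sech^4k\rho\Big).
\end{equation}
Both agree with \cite{SSA}.

The model inherits some defects from the metric. The couplings (\ref{scG}) and (\ref{scV}) are only Lipschitz at $\varphi=0$, and the edge $|\varphi|=1$ lies at finite distance in field space. The transverse circle also collapses at the horizon $\rho=\infty$, as it does in the GS model \cite{PP}. The next solution has none of these defects.

\subsection{A geodesically complete cigar}
\label{sec:O3}

Let $h$ be the flat metric of $\mathbb R^n$ and $u=\sqrt{1+k^2|y|^2}$. Then
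\begin{equation}
S_{ab}\,dy^ady^b=\frac{k^2|dy|^2}{u^2}-\frac{k^4(y\cdot dy)^2}{u^4}=|d\Phi|^2,\qquad \Phi=\frac{(ky,1)}{u}\in S^n .
\label{round}
\end{equation}
So this is a convex brane, and $G=NS$ is a round metric. Put $X=\Phi_{n+1}=1/u$. From $u\nabla^2u=k^2(n-1+X^2)$ and $|\nabla u|^2=k^2(1-X^2)$ we find
\begin{equation}
V=\frac{Nk^2}{2}\big((N+2)X^2-4\big).
\end{equation}
Both $G$ and $V$ extend analytically to the whole sphere.

In six dimensions the Lagrangian is that of the $O(3)$ model with a mass term and a negative cosmological constant,
\begin{equation}
2\kappa\mathcal L=R[g]-4g^{AB}\partial_A\Phi\cdot\partial_B\Phi-24k^2\Phi_3^2+16k^2,\qquad |\Phi|=1 .
\label{O3}
\end{equation}
The solution reads
\begin{equation}
\begin{aligned}
ds^2&=\sech^2(k\rho)\,\eta_{\mu\nu}dx^\mu dx^\nu+d\rho^2+k^{-2}\tanh^2(k\rho)\,d\theta^2,\\
\Phi&=(\tanh k\rho\cos\theta,\ \tanh k\rho\sin\theta,\ \sech k\rho).
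\end{aligned}
\label{O3sol}
\end{equation}
The transverse metric is now exactly (\ref{cigar}), and the warp factor is the exponential of the soliton potential. The geometry approaches $AdS_5\times S^1$, as Gregory's string does \cite{Gregory}.

We now extend the solution through the horizon $X=0$, for any $n$, in units with $k=1$. Write $AdS_5=\{U\in\mathbb R^{2,4}:U\cdot U=-1\}$ and fix a nonzero null vector $\nu$. Consider the closed set
\begin{equation}
\mathcal N=\{(U,\Phi)\in AdS_5\times S^n:\ F=0\},\qquad F=\nu\cdot U-\Phi_{n+1},
\end{equation}
on which $X=\nu\cdot U=\Phi_{n+1}$. Let $e$ be the last unit vector of $\mathbb R^{n+1}$. On $\mathcal N$, the gradient of $F$ in the product metric is $(\nu+XU,\,X\Phi-e)$. Its squared norm is $X^2+(1-X^2)=1$. Hence $\mathcal N$ is an analytic Lorentzian hypersurface.

For $X>0$, Poincar\'e coordinates give the induced metric $X^2\eta+dX^2/X^2+|d\Phi|^2$. By (\ref{round}) this equals $u^{-2}(\eta+|dy|^2)$, which is our solution. The field equations hold for $X<0$ by the symmetry $(U,\Phi)\to(-U,-\Phi)$, and at $X=0$ by continuity.

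On $\mathcal N$ the Hessian of $F$ is $X$ times the product metric. A geodesic of $\mathcal N$ whose tangent has squared norm $\epsilon$ therefore has ambient acceleration $-\epsilon X\operatorname{grad}F$. Explicitly,
\begin{equation}
\ddot\Phi+|\dot\Phi|^2\Phi=\epsilon X(e-X\Phi),\qquad \ddot U-(\dot U\cdot\dot U)\,U=-\epsilon X(\nu+XU).
\end{equation}
The first equation conserves $|\dot\Phi|^2-\epsilon X^2$. Since $|X|\leq1$, both $|\dot\Phi|$ and $\dot U\cdot\dot U=\epsilon-|\dot\Phi|^2$ are bounded. The second equation is then a linear equation for $U$ with bounded coefficients. So the geodesic and its tangent stay in a compact set on every bounded parameter interval.

Therefore \emph{$\mathcal N$ is an analytic, geodesically complete solution.} Causal curves of $\mathcal N$ project to causal curves of $AdS_5$, so passing to the universal cover of $AdS_5$ removes all closed ones.

\subsection{Mass hierarchy}
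\label{sec:planck}

The four-dimensional Planck mass is
\begin{equation}
M_4^2=M_{4+n}^N\int_\Sigma d\mu .
\end{equation}
For a convex brane, $u$ attains its minimum at a point $o$. Let $r$ be the optical distance from $o$, and choose $r_0$ with $u\geq u(o)+1$ for $r\geq r_0$. Convexity along minimizing geodesics gives $u\geq r/r_0$ there. By (a) the Ricci curvature is nonnegative, so balls of radius $r$ have volume $O(r^n)$ by Bishop's inequality. Since $N>n$, \emph{the Planck mass of a convex brane is finite.}

For (\ref{O3sol}) the integral is elementary and gives $M_4^2=\pi M_6^4/k^2$.

\section{Gravity localization}
\label{sec:loc}

Let $G>0$, and perturb the solution (\ref{source}) in the most general way,
\begin{equation}
\delta g_{AB}=2u^{-2}s_{AB}(x,y),\qquad \delta\phi^a=\xi^a(x,y).
\end{equation}
We regard $\xi$ as a bulk vector with $\xi^\mu=0$, and put $\tau=s^A{}_A$. With $u$ held fixed, the linearization of (\ref{einstein}) is
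\begin{equation}
\cD^C(\nabla_As_{BC}+\nabla_Bs_{AC}-\nabla_Cs_{AB})-\nabla_A\nabla_B\tau-(\mathcal L_\xi G)_{AB}=\delta\lambda\,\hat g_{AB},
\label{lin}
\end{equation}
where $(\mathcal L_\xi G)_{AB}=\xi^C\nabla_CG_{AB}+G_{CB}\nabla_A\xi^C+G_{AC}\nabla_B\xi^C$.

We introduce the combinations
\begin{equation}
\begin{aligned}
W_{CBA}&=\nabla_Cs_{BA}-\nabla_Bs_{CA}-R_{ADCB}\xi^D,\\
Y_B&=-s_{BC}\beta^C-S_{BC}\xi^C,\\
Z_B&=\cD^Cs_{BC}-\nabla_B\tau-G_{BC}\xi^C,\\
E_{BA}&=s_{BA}-\nabla_B\xi_A+(\beta\cdot\xi)\,\hat g_{BA},\\
P_{AB}&=G_A{}^CE_{BC}-R_{ACBD}E^{DC}.
\end{aligned}
\label{defs}
\end{equation}
The tensors $E$ and $P$ are not symmetric. In these variables (\ref{lin}) becomes
\begin{equation}
\nabla_AZ_B-\cD^CW_{CBA}+N\beta_AY_B+P_{AB}=\delta\lambda\,\hat g_{AB}.
\label{master}
\end{equation}

To check this, compare the two left-hand sides. The terms in $s$ agree by the commutation rule
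\begin{equation}
\cD^C\nabla_As_{BC}-\nabla_A\cD^Cs_{BC}=(G_A{}^C-N\beta_A\beta^C)s_{BC}-R_{ACBD}s^{CD}.
\end{equation}
The terms in $\nabla\xi$ agree because $R_{ADCB}\nabla^C\xi^D+R_{ACBD}\nabla^D\xi^C=0$. The coefficients of the undifferentiated $\xi^D$ agree if
\begin{equation}
\nabla_AG_{DB}-\nabla_DG_{AB}=\cD^CR_{ADCB}-N\beta_AS_{DB}+N\beta_DS_{AB}.
\end{equation}
This is the contracted Bianchi identity $\nabla_AR_{DB}-\nabla_DR_{AB}=\nabla^CR_{ADCB}$ plus $N$ times the Ricci identity
\[
\nabla_AS_{DB}-\nabla_DS_{AB}=-\beta^CR_{ADCB}-\beta_AS_{DB}+\beta_DS_{AB}.
\]

\subsection{The mass operator}

Take a perturbation proportional to $e^{i(px^3-\omega x^0)}$, with $p$ real, $\omega$ complex and $(\omega,p)\neq(0,0)$. Put $m^2=\omega^2-p^2$. Choose null coordinates with $\eta=2dx^+dx^-+dx^idx^i$, $i=1,2$, such that $\partial_-$ acts as a nonzero number. Then $2\partial_+\partial_-=m^2$ and $\partial_i=0$. The indices $I,J,L$ run over the $N$ directions $(i,a)$.

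A diffeomorphism with parameter $\zeta$ changes $2s_{AB}$ by $\nabla_A\zeta_B+\nabla_B\zeta_A-2(\beta\cdot\zeta)\hat g_{AB}$. The light-cone condition
\begin{equation}
s_{-A}=0
\end{equation}
determines $\zeta_-$, $\zeta_I$ and $\zeta_+$ in turn, by division by $\partial_-$. So it can always be imposed, also for $m^2=0$, and it fixes the gauge completely.

For $A=-$, equation (\ref{master}) reads $\partial_-Z_B=\delta\lambda\,\hat g_{-B}$. Hence $Z_-=Z_I=0$, and
\begin{equation}
\tau=0,\qquad \partial_-s_{+I}=-z_I,\qquad \partial_-Z_+=\delta\lambda,\qquad z_I:=\cD^Js_{IJ}-G_{IJ}\xi^J .
\label{constraints}
\end{equation}
The null directions contribute $m^2s_{IJ}+\nabla_Jz_I$ to $\cD^CW_{CJI}$. The $IJ$ components of (\ref{master}) are therefore
\begin{equation}
m^2s_{IJ}+\delta\lambda\,\hat g_{IJ}=-\cD^LW_{LJI}-\nabla_Jz_I+N\beta_IY_J+P_{IJ}.
\label{seq}
\end{equation}

The equation for $\xi$ comes from the trace and the divergence of (\ref{master}). We have $W_{CB}{}^B=NY_C-Z_C$ and $\nabla^BZ_B=\cD^BZ_B=\delta\lambda$. So the trace is
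\begin{equation}
N\big(\delta\lambda+\cD^BY_B-\beta\cdot Y\big)=P^c{}_c .
\label{trace}
\end{equation}
Next apply $\cD^B$ to (\ref{master}) with $A=a$. The right-hand side gives $\nabla_a\delta\lambda-N\beta_a\delta\lambda$. The four terms on the left give
\begin{align*}
\cD^B\nabla_aZ_B&=\nabla_a\delta\lambda,\\
-\cD^B\cD^CW_{CBa}&=-\tfrac12R_{dacb}W^{cbd},\\
N\cD^B(\beta_aY_B)&=N\beta_a(\cD^BY_B-\beta\cdot Y)+NS_{ab}Y^b,\\
\cD^BP_{aB}&=\cD^JP_{aJ}-G_{ab}z^b-m^2G_{ab}\xi^b .
\end{align*}
The second line uses the antisymmetry of $W$ in its first two indices. The last uses $P_{a\pm}=G_a{}^b(s_{\pm b}-\partial_\pm\xi_b)$. Combining them with (\ref{trace}), we obtain
\begin{equation}
m^2G_{ab}\xi^b=\cD^JP_{aJ}+\beta_aP^c{}_c-\tfrac12R_{dacb}W^{cbd}+NS_{ab}Y^b-G_{ab}z^b .
\label{xieq}
\end{equation}

The traceless part of (\ref{seq}) and equation (\ref{xieq}) form a closed system
\begin{equation}
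\cM\Psi=m^2\Psi,\qquad \Psi=(s_{IJ},\xi^a),\quad s^I{}_I=0,
\label{eigen}
\end{equation}
which defines the mass operator $\cM$. The trace of (\ref{seq}) and the constraints (\ref{constraints}) determine $\delta\lambda$, $s_{+I}$ and $s_{++}$ from $\Psi$. In six dimensions $\Psi$ has $9+2$ components, which are all the physical polarizations of the metric and the scalars.

Conversely, start from a solution of (\ref{eigen}) and define $\delta\lambda$, $s_{+I}$ and $s_{++}$ in this way. Let $\Delta_{AB}$ be the difference of the two sides of (\ref{master}). It is symmetric by (\ref{lin}), and $\Delta_{-B}=\Delta_{IJ}=0$. The calculation above gives $\cD^B\Delta_{AB}=0$ for $A=a$, and the same holds for $A=i,+$ because $\partial_-Z_+=\delta\lambda$. This forces $\Delta_{I+}=0$ and then $\Delta_{++}=0$. The linearized Einstein equations thus hold up to a pure trace, which vanishes by the $x^-$ component of the Bianchi identity. The scalar equations follow as in section \ref{sec:einstein}. So (\ref{eigen}) is equivalent to the full linearized system.

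The operator $\cM$ will turn out to be symmetric in the norm of the light-cone kinetic term \cite{RDS},
\begin{equation}
\|\Psi\|^2=\int|\Psi|^2d\mu,\qquad |\Psi|^2=\bar s^{IJ}s_{IJ}+G_{ab}\bar\xi^a\xi^b .
\end{equation}
By a \emph{normalizable mode} we mean a nonzero solution of (\ref{eigen}) with $\|\Psi\|<\infty$ whose first derivatives are square integrable near any exceptional points. We impose no other condition at infinity.

\subsection{The sum of squares}

Let $\Psi'=(s',\xi')$ be smooth, with compact support away from the exceptional points. Primed tensors are built from $\Psi'$, and all contractions now run over $I,J,L$. Contract (\ref{seq}) with $s'^{IJ}$ and (\ref{xieq}) with $\xi'^a$, add, and integrate by parts. The terms collect into four groups:
\begin{align*}
W_{LJI}\nabla^Ls'^{JI}-\tfrac12R_{dacb}\xi'^aW^{cbd}&=\tfrac12W'\cdot W,\\
z_I\cD_Js'^{IJ}-G_{ab}\xi'^az^b&=z'\cdot z,\\
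Ns'^{IJ}\beta_IY_J+NS_{ab}\xi'^aY^b&=-NY'\cdot Y,\\
s'^{aJ}P_{aJ}-P_{aJ}\nabla^J\xi'^a+(\beta\cdot\xi')P^c{}_c&=Q(E',E).
\end{align*}
Here $Q$ is the symmetric bilinear form
\begin{equation}
Q(E',E)=G^{ab}E'^J{}_aE_{Jb}-R^{acbd}E'_{ba}E_{dc}.
\label{Q}
\end{equation}

The negative term in $Y$ can be absorbed. Since $W_{LJ}{}^L=z_J-NY_J$, we set
\begin{equation}
\Theta_{LJI}=W_{LJI}+\hat g_{LI}Y_J-\hat g_{JI}Y_L,\qquad \vartheta_J=\Theta_{LJ}{}^L=z_J-Y_J .
\end{equation}
For real fields,
\[
\tfrac12|\Theta|^2=\tfrac12|W|^2+2z\cdot Y-(N+1)|Y|^2,\qquad |\vartheta|^2=|z|^2-2z\cdot Y+|Y|^2 .
\]
The sum of these two expressions is $\frac12|W|^2+|z|^2-N|Y|^2$. After polarization and extension to complex fields, we arrive at the main identity,
\begin{equation}
\boxed{\ \langle\Psi',\cM\Psi\rangle=\int\Big(\tfrac12\bar\Theta'\cdot\Theta+\bar\vartheta'\cdot\vartheta+Q(\bar E',E)\Big)d\mu .\ }
\label{squares}
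\end{equation}
We write $\cE=\frac12|\Theta|^2+|\vartheta|^2+Q(\bar E,E)$.

The right-hand side of (\ref{squares}) contains at most two derivatives of $h$ and $u$, so its coefficients are continuous. For $n\geq2$, smooth fields that vanish near a point are locally dense in the Sobolev space $H^1$. Hence, for a normalizable mode $\Psi$, the identity holds for every compactly supported $\Psi'\in H^1$, with $m^2\langle\Psi',\Psi\rangle$ on the left.

The sign of $Q$ is a question of linear algebra, and it is enough to consider real $E$. For $n=2$, let $\mathsf E$ be the $2\times2$ matrix $E_{ab}$ in an orthonormal frame of $h$. Then
\[
Q(E,E)=G^{ab}E_{ia}E_{ib}+\operatorname{tr}(\mathsf EG\mathsf E^T)-2K\det\mathsf E .
\]
The inequality of arithmetic and geometric means gives $\operatorname{tr}(\mathsf EG\mathsf E^T)\geq2\sqrt{\det G}\,|\det\mathsf E|$, and equality is attained for either sign of $\det\mathsf E$. So $Q\geq0$ exactly when
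\begin{equation}
(K+4S_1)(K+4S_2)\geq K^2,
\label{criterion}
\end{equation}
where $S_1,S_2$ are the eigenvalues of $S$. No axial symmetry is assumed here.

For a convex brane in any codimension, insert $G_{ab}=R_{ab}+NS_{ab}$ in (\ref{Q}). A term $\Omega=e_1\wedge e_2$ of condition (a) contributes $c_\alpha$ times
\[
\sum_J(E_{J1}^2+E_{J2}^2)-2(E_{11}E_{22}-E_{12}E_{21})\ \geq\ (E_{11}-E_{22})^2+(E_{12}+E_{21})^2,
\]
where the labels $1,2$ refer to $e_1,e_2$. Therefore
\begin{equation}
Q(E,E)\geq NS^{ab}E^J{}_aE_{Jb}\geq0 .
\label{Qconvex}
\end{equation}

It remains to exclude boundary terms at infinity. We use the standard cutoff argument for complete manifolds \cite{Strichartz}. Assume that $h$ is complete and $Q\geq0$, and let $\chi$ be a real Lipschitz function of compact support. Replacing $\Psi$ by $\chi\Psi$ multiplies $(\Theta_{LJI},\vartheta_I,E_{JI})$ by $\chi$ and adds
\[
\big(s_{JI}\nabla_L\chi-s_{LI}\nabla_J\chi,\ \ s_{IJ}\nabla^J\chi,\ \ -\xi_I\nabla_J\chi\big).
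\]
The curvature term of (\ref{Q}) vanishes on the last entry, so the form $\cE$ takes the value $|\nabla\chi|^2|\Psi|^2$ on this triple. In particular $\cM$ has the principal symbol of a Laplacian, and modes are smooth away from the exceptional points.

Now take $\Psi'=\chi^2\Psi$ in (\ref{squares}), and put $e_\chi=\int\chi^2\cE\,d\mu$. The Cauchy--Schwarz inequality for the nonnegative form $\cE$ gives
\begin{equation}
\big|\,m^2\|\chi\Psi\|^2-e_\chi\big|\leq2\sqrt{e_\chi}\;\sup|\nabla\chi|\;\|\Psi\| .
\end{equation}
By completeness we can let $\chi$ increase to $1$ with $\sup|\nabla\chi|\to0$. The inequality keeps $e_\chi$ bounded, so its right-hand side tends to zero. Hence every normalizable mode satisfies
\begin{equation}
m^2\|\Psi\|^2=\int\cE\,d\mu .
\label{energy}
\end{equation}

\subsection{Massless mode}

Consider a convex brane. A constant traceless $s_{ij}$, with all other components zero, solves (\ref{eigen}) with $m=0$. It is normalizable by section \ref{sec:planck}. These are the two polarizations of the four-dimensional graviton. We show that there are no other normalizable massless modes.

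Let $\Psi$ be such a mode, which we may take to be real. By (\ref{energy}), $\Theta=0$ and $Q(E,E)=0$. By (\ref{Qconvex}), condition (b) and continuity, $E_{Ja}=0$. With $f=\beta\cdot\xi$, this says
\begin{equation}
s_{ia}=0,\qquad \nabla_a\xi_b=s_{ab}+fh_{ab}.
\label{zero}
\end{equation}
So $\nabla_a\xi_b$ is symmetric, and (\ref{defs}) gives $Y_a=-\nabla_af$.

The equation $\Theta_{aji}=0$ now reads $\nabla_a(s_{ij}+f\delta_{ij})=0$. After subtracting a graviton, we have $s_{ij}=(c-f)\delta_{ij}$ with $c$ constant. Since $\|\Psi\|$ and $\int d\mu$ are finite, $f$ is square integrable. The condition $s^I{}_I=0$ becomes
\begin{equation}
\cD_a\xi^a=-2c .
\end{equation}

Fix a smooth function $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Below, $\psi$ and its derivatives are evaluated at $\ln u-T$. By (b), this gives a cutoff of compact support, with gradient $\psi'\beta$. Then
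\[
2c\int\psi\,d\mu=\int\psi'f\,d\mu\longrightarrow0\qquad(T\to\infty),
\]
so $c=0$ and $\nabla_a\xi^a=Nf$.

Next put $j^a=\xi^b\nabla_b\xi^a$. The definition of $S$ gives
\[
\beta\cdot j=\xi\cdot\nabla f-S(\xi,\xi)+f^2 .
\]
The symmetry of $\nabla\xi$ and the Ricci identity give
\[
\nabla_aj^a=|\nabla\xi|^2+N\xi\cdot\nabla f+R_{ab}\xi^a\xi^b .
\]
By (\ref{zero}), $s^{IJ}s_{IJ}=|\nabla\xi-fh|^2+2f^2=|\nabla\xi|^2-Nf^2$. Therefore
\begin{equation}
\cD_aj^a=|\nabla\xi|^2-Nf^2+G(\xi,\xi)=|\Psi|^2 .
\end{equation}
We integrate this against $\psi$, and integrate the term $\xi\cdot\nabla f$ by parts once more using $\cD_a\xi^a=0$:
\begin{equation}
\int\psi\,|\Psi|^2d\mu=\int\Big((\psi''-\psi')f^2+\psi'S(\xi,\xi)\Big)d\mu .
\end{equation}
The exceptional points contribute nothing, because (\ref{zero}) puts $\xi$ locally in $H^2$. Both $f^2$ and $S(\xi,\xi)$ are integrable, the latter because $0\leq NS\leq G$. So the right-hand side tends to zero as $T\to\infty$, and $\Psi=0$.

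We conclude that \emph{the graviton is the only normalizable massless mode of a convex brane.} In particular there is no normalizable massless radion, brane-bending mode, Goldstone boson or graviphoton.

\subsection{Massive modes}

Equation (\ref{energy}) gives the stability statement. \emph{If $G>0$, $h$ is complete and $Q\geq0$, then every normalizable mode has real $m^2\geq0$, and so a real frequency. This applies to every convex brane, and to every six-dimensional brane with $G>0$ and $h$ complete that satisfies (\ref{criterion}).} It covers the string-cigar with the source (\ref{scG}), (\ref{scV}), and the vortex (\ref{O3sol}), for all $k$.

The continuous spectrum is controlled as well. By (\ref{squares}), $\cM$ is symmetric and nonnegative on smooth fields of compact support away from the exceptional points. Its Friedrichs extension therefore has its whole spectrum in $[0,\infty)$. If there are no exceptional points, the absence of normalizable solutions with $m^2=-1$ shows that this is the only self-adjoint extension. For the string-cigar it is the extension selected by finite energy at the axis.

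At spatial momentum $p$, the evolution equation $\partial_0^2\Psi+(p^2+\cM)\Psi=0$ conserves
\[
\|\partial_0\Psi\|^2+p^2\|\Psi\|^2+\int\cE\,d\mu .
\]
Each term is nonnegative, so no wave packet of finite norm and energy grows exponentially.

\subsection{An unstable string}

The condition on $Q$ cannot be replaced by the dominant energy condition. Let $n=2$ and $r=|y|$. Choose a smooth $v(r)$ with $v(0)=0$ whose derivative is nonnegative, nonzero and supported in $(0,1)$. Choose a smooth $q(r)\geq0$ that vanishes for $r\geq2$ and equals a constant larger than $4\max|v''|$ on $[0,1]$. For small $\varepsilon>0$ put
\begin{equation}
h=dr^2+\ell^2d\theta^2,\qquad \ell''=-\varepsilon rq,\qquad u=1+\varepsilon v+\varepsilon^2\sqrt{1+r^2},
\end{equation}
with $\ell(0)=0$ and $\ell'(0)=1$. Then $\frac12\leq\ell'\leq1$, so $h$ is smooth and complete, with $K\geq0$.

For $r\geq1$, the eigenvalues $u''/u$ and $u'\ell'/(u\ell)$ of $S$ are positive, so $G>0$ there. On any fixed disc,
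\[
G_{ab}=\varepsilon\,(q\,\delta_{ab}+4\,\partial_a\partial_bv)+O(\varepsilon^2),
\]
and this is positive definite for $r\leq1$ by the choice of $q$. Thus (\ref{source}) provides a smooth source. Its potential is bounded below, since $\nabla^2u\geq0$ for $r\geq1$ and $|\nabla u|$ is bounded. So the dominant energy condition holds. The warp factor decreases, and the Planck mass is finite because $u$ grows linearly and $\ell\leq r$.

Take a smooth test field with $s=0$, with $\xi=(y_1^2-y_2^2,\,2y_1y_2)$ for $r\leq2$, and with $\xi=0$ for $r\geq3$. Then $\Theta$ and $\vartheta$ are $O(\varepsilon)$, and $E_{ba}=-\partial_b\xi_a+O(\varepsilon)$. For $r\leq2$ we have $\partial_c\xi_a\partial_c\xi_b=4r^2\delta_{ab}$ and $\det\partial\xi=4r^2$. The terms in $q$ cancel in $Q$, leaving
\begin{equation}
\langle\Psi,\cM\Psi\rangle=16\varepsilon\int r^2\,\partial_a\partial_av\;d^2y+O(\varepsilon^2)=-64\pi\varepsilon\int_0^1r^2v'\,dr+O(\varepsilon^2).
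\end{equation}
This is negative for small $\varepsilon$. Hence \emph{every self-adjoint extension of the mass operator of this string has negative spectrum}, although its spin-two sector is nonnegative and contains a localized graviton.

\section{Conclusions and Perspectives}
\label{sec:end}

The string-cigar is a global vortex of an explicit two-field model. With this source it is linearly stable in every sector, and the graviton is its only localized massless mode. These properties follow from the nonnegative curvature of the optical metric and the convexity of the inverse warp factor, and they hold for all convex branes in any codimension. The last example shows that the energy conditions and the spin-two spectrum would not have been enough to establish them.

The vortex (\ref{O3sol}) has the same properties and improves on the original geometry. Its Lagrangian is polynomial, its target is a round sphere, its fields are analytic, and its horizon is a regular hypersurface of a geodesically complete spacetime. Its couplings are tuned: (\ref{O3}) fixes both the radius of the target and the ratio of the mass term to the cosmological constant.

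Our stability results are linear and concern the static region (\ref{metric}). They do not address nonlinear evolution or the regularity of perturbations on the horizon. They also refer to the sigma-model source, and a different source for the same metric could have a different spectrum. We do not claim that $Q\geq0$ is necessary. A natural next step is to look for an analogue of (\ref{squares}) with gauge fields, which would bear on the Abelian vortex of \cite{GMS}, and for curved branes.

\end{document}
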